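# ODE behaviour at blow-up for semilinear heat equations: removing the rate condition and the type I hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\ge0$ solve $u_t=\Delta u+f(u)$ in dimension $N$. Put $F(u)=\int_u^\infty d\xi/f(\xi)$ and suppose that $f'F\to q\ge (N+2)/4$. Fujishima, Ichiya and Ioku proved that $u$ follows the ODE near each interior blow-up point, provided that the blow-up is of type I and that $f'F$ converges at a logarithmic rate. We remove the rate condition in all cases. We also remove the type I hypothesis when $q>(N+2)/4$, and in the plane under a subcriticality condition of Trudinger–Moser type. In particular, type II blow-up does not occur for $u_t=\Delta u+e^u$ in $\mathbb R^2$. The planar threshold is sharp: for $f(u)=\exp(u^p)$, every interior blow-up point is of ODE type if $1\le p<2$, and this is false for every $p>2$.

## 1. Introduction

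Let $\Omega\subset\mathbb R^N$ be a domain and $0<T<\infty$. A *solution* means a nonnegative $C^{2,1}$ solution of
$$u_t=\Delta u+f(u)\qquad\text{in }\Omega\times(0,T).\tag{1.1}$$
No initial or boundary condition is imposed unless stated. Throughout, $f\in C^1([0,\infty))$ is positive on $(0,\infty)$, and
$$F(u):=\int_u^\infty\frac{d\xi}{f(\xi)}<\infty\quad(u>0),\qquad q:=\lim_{u\to\infty}f'(u)F(u)\in[1,\infty).\tag{1.2}$$
We extend $1/F$ to $u=0$ by continuity. For $f=u^p$ we have $q=p/(p-1)$. For $e^u$, $\exp(u^p)$ and $\exp(e^u)$ we have $q=1$.

A point $a\in\Omega$ is a *blow-up point* if $u$ is unbounded near $(a,T)$. We ask whether, at such a point,
$$\lim_{t\uparrow T}\frac{T-t}{F\big(u(a+y\sqrt{T-t},t)\big)}=1\qquad\text{locally uniformly in }y\in\mathbb R^N.\tag{1.3}$$
Blow-up is of *type I* if $(T-t)/F(\|u(t)\|_\infty)$ stays bounded as $t\uparrow T$, and of *type II* otherwise.

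### Previous results

Property (1.3) is due to Giga and Kohn [GK1–GK3] for subcritical powers, and to Liu [L] for $e^u$ when $N\le2$ and $u_t\ge0$. Chabi [C1, C2] and Ichiya [I] treated several classes without scale invariance. The most general result without symmetry is the following.

**Theorem (Fujishima–Ichiya–Ioku [FII, Theorem 1.1]).** *Let $q\ge(N+2)/4$, and suppose that*
$$f'(u)F(u)-q=O\big(|\log F(u)|^{-r}\big)\quad\text{for some }r>1/2.\tag{1.4}$$
*Then every type I solution of the Dirichlet problem satisfies (1.3) at every interior blow-up point.*

Chabi [C3] obtains finer profiles for radially nonincreasing solutions. That paper also assumes a rate of the form (1.4). When $q=1$ it assumes either $u_t\ge0$ or, if $N\le2$, type I blow-up.

The type I estimate holds for all solutions when $q>\max\{1,(N+2)/4\}$. This was proved by Souplet [So] using Quittner's Liouville theorem [Q]. For $q=1$ it is known for time-increasing solutions [FM], for $e^u$ in dimension one [HV], and for radially nonincreasing solutions when $3\le N\le9$ [FP, FK]. To our knowledge it was not known for general solutions in the plane, even for $f=e^u$.

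### New results

In the plane we use the following condition:
$$\text{there are }\gamma<2\text{ and }u_*>0\text{ with}\quad (u-v)\frac{f'(u)}{f(u)}\le\gamma\log\frac{f(u)}{f(v)}\quad\text{for }u\ge v\ge u_*.\tag{H}$$
It holds whenever $f'(u)/f(u)\sim u^\kappa\ell(u)$ with $0\le\kappa<1$ and $\ell$ positive and nonincreasing, because $\int_v^u\xi^\kappa d\xi\ge u^\kappa(u-v)/(1+\kappa)$. Thus it covers all eventually log-concave $f$, all $f=e^uL(e^u)$ with $\xi L'(\xi)/L(\xi)\to0$, and all $f$ equal to $u^b\exp(u^p)$ for large $u$, with $b\in\mathbb R$ and $0<p<2$.

**Theorem A.** *Let $u$ be a solution and $a\in\Omega$ a blow-up point. Then (1.3) holds in each of the following cases:*

- *(i) $q>(N+2)/4$, which is automatic if $N=1$;*
- *(ii) $N=2$, $q=1$, and (H) holds;*
- *(iii) $q\ge(N+2)/4$, and $(T-t)/F(u)$ is bounded near $(a,T)$.*

Case (iii) contains the theorem of [FII] and removes (1.4). For example, it covers $f=u^p\exp((\log(e+u))^\nu)$ with $1/2\le\nu<1$, which violates (1.4) by [FII, Proposition 5.1]. Cases (i) and (ii) also remove the type I hypothesis. They follow from (iii) and the next estimate.

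**Theorem B.** *Assume (i) or (ii). There are constants $C,k$, depending only on $N$ and $f$, such that every solution satisfies*
$$\frac1{F(u(x,t))}\le C\Big(\frac1{T-t}+d(x,t)^{-k}\Big),\qquad d(x,t)=\min\{1,\sqrt t,\operatorname{dist}(x,\partial\Omega)\}.$$
*In particular, if $\Omega=\mathbb R^N$, every blow-up is of type I.*

For $q>1$ this is known [So]. The new case is $q=1$.

Condition (H) implies $\limsup_{u\to\infty} uf'/(f\log f)<2$. The number $2$ is optimal.

**Theorem C.** *Let $N=2$, $q=1$ and*
$$\liminf_{u\to\infty}\frac{uf'(u)}{f(u)\log f(u)}>2.$$
*On every sufficiently small disc centred at $0$, the Dirichlet problem has a radially nonincreasing solution that blows up at $0$ in finite time, is of type II, and violates (1.3) at $a=0$.*

This applies to $\exp(u^p)$ with $p>2$ and to $\exp(e^u)$. We do not decide whether the type I hypothesis is needed for $\exp(u^2)$ in the plane, and we keep it when $N\ge3$ and $q=(N+2)/4$.

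### Method and cited results

For Theorem B we rescale as in [PQS]. When $q=1$ the limit equation $v_t=\Delta v+e^v$ has entire solutions, so rescaling alone gives no contradiction. We show that the Giga–Kohn energy of the limit diverges at large scales. We also show that large energy is dissipated at a rate that controls the growth of the Gaussian mean of $u$. Under (H), this mean then cannot reach the height at which we rescaled.

The use of this energy for blow-up rates and for entire solutions comes from [GK2, Q]. Lemma 4.1 adapts Shafrir's sup+inf argument [Sh]. The Jensen arguments follow Weissler [W], and the use of threshold solutions goes back to [NST].

Besides standard elliptic and parabolic theory, we use three theorems.

- **[GK1]** If $p>1$ and $(N-2)p\le N+2$, every bounded solution of $\Delta V-\frac12y\cdot\nabla V-\frac{V}{p-1}+|V|^{p-1}V=0$ in $\mathbb R^N$ is constant.
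- **[Q]** If $p>1$ and $(N-2)p<N+2$, then $V_t=\Delta V+V^p$ has no positive classical solution in $\mathbb R^N\times\mathbb R$.
- **[CL]** If $-\Delta V=e^V$ in $\mathbb R^2$ and $\int e^V<\infty$, then $\int e^V=8\pi$.

## 2. Preliminaries

### 2.1. The nonlinearity

Put $\Phi(u)=1+\int_0^uf$. Since $f'\sim q/F\to\infty$ and $(f^2F)'=(2f'F-1)f$,
$$f^2F\sim(2q-1)\Phi,\qquad \frac{\Phi f'}{f^2}\to\frac q{2q-1}\qquad(u\to\infty).\tag{2.1}$$
For large $s$ define
$$\zeta(s)=F^{-1}(e^{-s}),\qquad h(s)=\zeta'(s)=e^{-s}f(\zeta(s)),\qquad\vartheta=q-1.$$
As $s\to\infty$,
$$\theta(s):=\frac{h'(s)}{h(s)}=(f'F)(\zeta(s))-1\to\vartheta,\qquad e^{-s}\Phi(\zeta(s))\sim\frac{h(s)^2}{2q-1}.\tag{2.2}$$
Hence, locally uniformly in $\xi\in\mathbb R$,
$$\frac{h(s+\xi)}{h(s)}\to e^{\vartheta\xi},\qquad\frac{\zeta(s+\xi)-\zeta(s)}{h(s)}\to\int_0^\xi e^{\vartheta\tau}d\tau.\tag{2.3}$$
It also follows from (2.2) that $\zeta(s)\le e^{s/4}h(s)$ for large $s$. If $q>1$, then $\zeta/h\to1/\vartheta$. If $q=1$, then $h(s)=e^{o(s)}$ and $\zeta(s)=e^{o(s)}$.

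Let
$$g_s(w)=\frac{f(\zeta(s)+h(s)w)}{f(\zeta(s))},\qquad g(w)=\begin{cases}(1+\vartheta w)_+^{q/\vartheta},&q>1,\\ e^w,&q=1.\end{cases}$$
We have $f(\zeta(s+\xi))/f(\zeta(s))\to e^{q\xi}$, and $f\le f(M)$ on $[0,M]$ for large $M$. With (2.3), this gives, for every $A$,
$$g_s-g\to0\quad\text{uniformly on }[-\zeta(s)/h(s),A].\tag{2.4}$$
When $q=1$, the same argument gives $e^{-s}h^{-2}\Phi(\zeta+hw)-e^w\to0$ uniformly on these intervals.

For $q=1$ we also need a form of Jensen's inequality. The function $\tilde f(u)=\int_0^u1/F$ is convex, vanishes at $0$, and satisfies $\tilde f\sim f$. In particular $f\ge\frac34\tilde f-C$. Hence there is $u_1>0$ such that, for every positive measure $\nu$ of mass at most $1$ and every bounded $U\ge0$,
$$\int U\,d\nu\ge u_1\quad\Longrightarrow\quad\int f(U)\,d\nu\ge1+\tfrac12f\Big(\int U\,d\nu\Big).\tag{2.5}$$

### 2.2. A gradient estimate

The next lemma is a local version of a gradient bound of Friedman and McLeod [FM].

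**Lemma 2.1.** *If a solution satisfies $u\le M$, with $M\ge1$, on $\overline{B_r(x_0)}\times[t_0-r^2,t_0]$, then*
$$|\nabla u(x_0,t_0)|\le C(N,f)\big(\sqrt{\Phi(M)}+M/r\big).$$

*Proof.* Define $\Gamma$ by $\Gamma''=1+|f'|$ and $\Gamma(0)=\Gamma'(0)=1$. By (2.1), we have $f\le C\Gamma'$, $\Gamma\le C\Phi$ and $\Gamma'^2\le C\Gamma\Gamma''$ on $[0,\infty)$. On $[0,M]$ put
$$\Psi(u)=3-\frac{\Gamma(u)}{\Gamma(M)}-\frac{u^2}{M^2}\in[1,3],\qquad\kappa=-\Psi''=\frac{\Gamma''}{\Gamma(M)}+\frac2{M^2}.$$
Then $\Psi'^2\le C\kappa$ and $|\Psi'|f+|f'|\Psi\le C\Gamma(M)\kappa$.

Let $\chi=(1-|x-x_0|^2/r^2)(1-(t_0-t)/r^2)$ and $\eta=A\big(\sqrt{\Gamma(M)}+M/(r\chi)\big)$. Then $\Gamma(M)\le A^{-2}\eta^2$, and
$$|\eta_t|+|\Delta\eta|+|\nabla\eta|^2/\eta\le CAM(r\chi)^{-3}\le CA^{-2}\kappa\eta^3.$$
Set $B=\Psi(u)\eta$. Wherever $|\nabla u|\ge\eta$, Young's inequality gives
$$\begin{aligned}(\partial_t-\Delta-f'(u))B&=\kappa\eta|\nabla u|^2+\eta(\Psi'f-f'\Psi)-2\Psi'\nabla u\cdot\nabla\eta+\Psi(\eta_t-\Delta\eta)\\&\ge\big(\tfrac12-CA^{-2}\big)\kappa\eta^3\ge0,\end{aligned}$$
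provided that $A=A(N,f)$ is large.

For a unit vector $\mathbf e$, the function $\psi=\partial_{\mathbf e}u$ is a strong solution of $\psi_t-\Delta\psi=f'(u)\psi$. On $\{\psi>B\}$ we have $|\nabla u|\ge\eta$. So $(\psi-B)_+$ is a weak subsolution of this linear equation, and it vanishes near the parabolic boundary. Hence $\psi\le B$. ∎

In particular, for fixed $A\ge1$ and large $s$, if $M=\zeta(s+A)$ and $r\ge e^{-s/4}$, then
$$|\nabla u(x_0,t_0)|+M/r\le C_Ah(s)e^{s/2}.\tag{2.6}$$

### 2.3. Gaussian identities

Let $d\mu=(4\pi)^{-N/2}e^{-|y|^2/4}dy$ and $\mathcal L=\Delta-\frac12y\cdot\nabla$. We write $\|\cdot\|$ for the $L^2(\mu)$ norm and $\overline U=\int U\,d\mu$. Recall that $\int\psi\,\mathcal LU\,d\mu=-\int\nabla\psi\cdot\nabla U\,d\mu$.

The limit equation in similarity variables is
$$\partial_sW=\mathcal LW+g(W)-1-\vartheta W\qquad\text{in }\mathbb R^N\times\mathbb R.\tag{2.7}$$
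Suppose that $W_+$ and $\nabla W$ are bounded on bounded $s$-intervals. Then so is $D^2W$, because in the variables $x=e^{-s/2}y$, $t=-e^{-s}$ the gradient solves a heat equation with bounded potential. Thus, with $G(w)=\int_0^w(g(\xi)-1-\vartheta\xi)\,d\xi$,
$$E(W):=\int\big(\tfrac12|\nabla W|^2-G(W)\big)d\mu\quad\text{satisfies}\quad\frac d{ds}E(W)=-\|\partial_sW\|^2.\tag{2.8}$$

Parts (b) and (d) below are the Pohozaev identities of [GK1, L] with a right-hand side.

**Lemma 2.2.** *Let $N\le2$ and $\omega(y)=|y|^2+4-2N$. Let $U\in C^2(\mathbb R^N)$ have bounded first and second derivatives. Let $\Pi\in C^1$ be such that $\Pi(U)$ and $\Pi'(U)$ are bounded. Put*
$$R=\mathcal LU+\Pi'(U),\qquad X=\Big(\int\omega|\nabla U|^2d\mu\Big)^{1/2}.$$
*Then, with an absolute constant $C$:*

- *(a) $\|(1+|y|^2)(U-\overline U)\|\le CX$;*
- *(b) $\frac14X^2+\int(N-\frac12|y|^2)\Pi(U)\,d\mu=-\int R\,y\cdot\nabla U\,d\mu$;*
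- *(c) $\int\omega(U-\overline U)_+\Pi'(U)\,d\mu\le C(X^2+X\|R\|)$;*
- *(d) if $\Pi=\exp$, then $X^2\le C(\|R-1\|+\|R-1\|^2)$.*

*Proof.* (a) Take a smooth vector field $\mathbf b$ equal to $y$ for $|y|\le1$ and to $-|y|^2y$ for $|y|\ge4$. In both regions, $\operatorname{div}\mathbf b-\frac12y\cdot\mathbf b\ge c(1+|y|^2)^2$. For $V=U-c_0$ with $c_0$ constant,
$$\int V^2\big(\operatorname{div}\mathbf b-\tfrac12y\cdot\mathbf b\big)d\mu=-2\int V\,\mathbf b\cdot\nabla U\,d\mu\le C\|(1+|y|^2)V\|X.$$
Therefore
$$\|(1+|y|^2)V\|^2\le CX^2+C\int_{1<|y|<4}V^2dy.$$
Choose $c_0$ to be the Lebesgue mean of $U$ over this annulus if $N=2$, and over $(-4,4)$ if $N=1$. Poincaré's inequality bounds the last integral by $CX^2$. Finally, $|\overline U-c_0|\le\|V\|$.

(b) Put $\phi=N-\frac12|y|^2$, so that $\int y\cdot\nabla\psi\,d\mu=-\int\phi\psi\,d\mu$. Then
$$\int(y\cdot\nabla U)\mathcal LU\,d\mu=-\|\nabla U\|^2+\tfrac12\int\phi|\nabla U|^2d\mu=-\tfrac14X^2,$$
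and $\int(y\cdot\nabla U)\Pi'(U)\,d\mu=-\int\phi\,\Pi(U)\,d\mu$. Add the two identities.

(c) Test the definition of $R$ with $\omega(U-\overline U)_+$ and use (a).

(d) Since $\overline\phi=0$, testing with $\phi$ gives $\int\phi e^Ud\mu=\int\phi(R-1)\,d\mu-\int y\cdot\nabla U\,d\mu$. So (b) becomes
$$\tfrac14X^2=-\int(R-1)(y\cdot\nabla U+\phi)\,d\mu\le\|R-1\|(X+C).\qquad∎$$

## 3. Proof of Theorem A in case (iii)

Fix $r>0$ and $M_0\ge e$ such that $(T-t)/F(u)\le M_0$ on $\overline{B_{2r}(a)}\times[T-2r^2,T)$. Constants in this section may depend on $u$.

We first prove a local nondegeneracy statement using two barriers; compare [GK3] and [FII, Theorem 3.1].

**Lemma 3.1.** *There is $A>0$ such that, for all $t$ close to $T$,*
$$\max_{|x-a|\le A\sqrt{T-t}}\frac{T-t}{F(u(x,t))}\ge\frac12.$$

*Proof.* For a centre $b$, put $v(y,s)=e^{-s}/F(u(b+e^{-s/2}y,T-e^{-s}))$. Where $u>0$,
$$\partial_sv=\mathcal Lv+\big((f'F)(u)-2\big)|\nabla v|^2/v+v^2-v.$$
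Let $\Theta=\frac12+\delta|y|^n$, with $n\ge2M_0+2$ an even integer. Fix $\delta>0$ so small that, wherever $\Theta\le M_0$,
$$\mathcal L\Theta+q|\nabla\Theta|^2/\Theta+\Theta^2-\Theta\le\delta\big(C|y|^{n-2}-|y|^n\big)-\tfrac14<0.\tag{3.1}$$
Choose $A>1$ so that $\Theta>M_0$ on $|y|=A-1$.

Suppose that the assertion fails at a time $t_1$ close to $T$. Put $\varrho=\sqrt{T-t_1}$ and let $|b-a|\le\varrho$. Then $v<\Theta$ on the parabolic boundary of $\{|y|\le A-1,\ s\ge-\log(T-t_1)\}$. At a first contact point we would have $v\ge\frac12$, so $u$ is large and $(f'F)(u)-2\le q$. This contradicts (3.1). Taking $y=0$, we obtain
$$F(u)>2(T-t)\quad\text{on }\overline{B_\varrho(a)}\times[t_1,T).$$

Now let $\psi=\frac32(T-t)+\epsilon(\varrho^2-|x-a|^2)^2$. For small $\epsilon>0$ we have $F(u)>\psi$ on the parabolic boundary of this cylinder. At a first contact point $u$ is again large, and
$$-\tfrac32\ge\partial_tF(u)=\Delta F(u)-(f'F)(u)\frac{|\nabla F(u)|^2}{F(u)}-1\ge\Delta\psi-(q+1)\frac{|\nabla\psi|^2}{\psi}-1\ge-1-C\epsilon.$$
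This is impossible for small $\epsilon$. So $F(u)>\psi$ throughout, and $u$ is bounded near $(a,T)$, a contradiction. ∎

For $|y|\le re^{s/2}$ and large $s$, put
$$w(y,s)=\frac{u(a+e^{-s/2}y,T-e^{-s})-\zeta(s)}{h(s)}.$$
Then
$$\partial_sw=\mathcal Lw+g_s(w)-1-\theta(s)w.$$
By (2.3) and (2.6), $w\le C$ and $|\nabla w|\le C$. Lemma 3.1 and (2.3) give
$$\max_{|y|\le A}w(y,s)\ge-\int_{-\log2}^0e^{\vartheta\tau}d\tau-o(1).\tag{3.2}$$
Hence $|w|\le C(1+|y|)$.

By (2.4) and interior estimates, every sequence $s_j\to\infty$ has a subsequence along which $w(\cdot,s_j+\cdot)$ converges locally uniformly, together with its gradient, to a solution $W$ of (2.7). The function
$$I(s)=\int_{|y|\le re^{s/2}}\big(\tfrac12|\nabla w|^2-G(w)\big)d\mu$$
is bounded. By dominated convergence, $I(s_j+s)\to E(W(s))$ for every $s$.

*Claim: if $E(W(s))$ is constant on a nontrivial interval, then $W=0$ on that interval.* By (2.8), $W$ is stationary there. If $q=1$, then $N\le2$, and Lemma 2.2(d) shows that $W$ is constant, hence zero. If $q>1$, then $V=\vartheta^\vartheta(1+\vartheta W)\ge0$ is a bounded solution of the equation in [GK1], with $p=q/\vartheta$. The condition $q\ge(N+2)/4$ is exactly $(N-2)p\le N+2$. So $W=0$ or $W=-1/\vartheta$, and (3.2) excludes the second value. This proves the claim.

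Choose $s_j$ with $I(s_j)\to\limsup_{s\to\infty}I$. Then $E(W(s))\le E(W(0))$ for all $s$. Since $E(W(s))$ is nonincreasing, it is constant for $s\le0$. Thus $W(0)=0$ and $\limsup I=0$.

If instead $I(s_j)\to\liminf I$, then $E(W(s))$ is constant for $s\ge0$, and so $\liminf I=0$.

Therefore $I(s)\to0$. Every limit $W$ has constant energy, and vanishes by the claim. So $w(\cdot,s)\to0$ locally uniformly, which by (2.3) is (1.3). ∎

## 4. Large energy forces dissipation

In this section $q=1$, and either $N=1$, or $N=2$ and (H) holds. Here and in Section 5, constants depend only on $N$ and $f$ unless another dependence is indicated.

We first rewrite (H). For $u=\zeta(z)$ and $v=\zeta(s)$,
$$\frac{f'(u)}{f(u)}=\frac{1+\theta(z)}{h(z)},\qquad\log\frac{f(u)}{f(v)}=\int_s^z(1+\theta).$$
After enlarging $\gamma$ within $(1,2)$, condition (H) therefore gives $s_*\ge0$ such that
$$\zeta(z)-\zeta(s)\le\gamma h(z)(z-s)\qquad(z\ge s\ge s_*).\tag{4.1}$$
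This says that $(\zeta(z)-\zeta(s))/(z-s)^{1/\gamma}$ is nondecreasing in $z$. Consequently, for $s_*$ large,
$$\zeta(z)-\zeta(s)\ge\tfrac12h(s)(z-s)^{1/\gamma}\qquad(z\ge s+1,\ s\ge s_*),\tag{4.2}$$
$$\zeta(\epsilon z)\le\zeta(s_*)+\epsilon^{1/\gamma}\zeta(z)\qquad(0<\epsilon\le1,\ \epsilon z>s_*).\tag{4.3}$$

**Lemma 4.1.** *Let $N=2$. There is $C$ such that, for all large $s$, every nonnegative $U\in C^2(\overline{B_3})$ with $-\Delta U=e^{-s}f(U)+\phi$ satisfies*
$$\sup_{B_1}U-\zeta(s)\le C\big(h(s)+\|(\zeta(s)-U)_+\|_{L^1(B_3)}+\|\phi\|_{L^2(B_3)}\big).$$

*Proof.* Write $A$ for the sum in parentheses. If the lemma fails, there are $s=s_n\to\infty$ and $U=U_n$ with $\sup_{B_1}U-\zeta(s)\ge nA$. Write $\sup_{B_1}U=\zeta(z_0)$. By (2.3), $z_0-s\to\infty$.

Let $\delta(y)=\min\{1,2-|y|\}$, and let $y_1$ maximise $\delta^2/F(U)$ on $\overline{B_2}$. Write $U(y_1)=\zeta(z)$. Then $\delta(y_1)^2e^z\ge e^{z_0}$, and in particular $z\ge z_0$. Put $\ell=z-s\to\infty$ and $\lambda=e^{-\ell/2}$. Then $\delta(y_1)/\lambda\to\infty$, and by (4.1),
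$$nA\le\zeta(z)-\zeta(s)\le\gamma h(z)\ell.\tag{4.4}$$

On the ball of radius $\delta(y_1)/2$ about $y_1$ we have $U\le\zeta(z+\log4)$. Hence
$$V_n(x)=\frac{U(y_1+\lambda x)-\zeta(z)}{h(z)}$$
satisfies $V_n(0)=0$ and $V_n\le C$ on balls exhausting $\mathbb R^2$. On these balls,
$$-\Delta V_n=g_z(V_n)+\phi_n,\qquad\|\phi_n\|_{L^2}\le\lambda A/h(z)\le\gamma\ell e^{-\ell/2}\to0.$$
So $\Delta V_n$ is bounded in $L^2_{\rm loc}$. Since $H^2\subset C^0$ in the plane, Harnack's inequality shows that $V_n$ is locally bounded. A subsequence converges locally uniformly to a solution of $-\Delta V=e^V$ in $\mathbb R^2$. By [CL], $\int e^V\in\{8\pi,\infty\}$.

Fix $\gamma'\in(\gamma,2)$ and $\varrho$ with $\int_{B_\varrho}e^V>4\pi\gamma'$. For large $n$,
$$\int_{B_{\varrho\lambda}(y_1)}e^{-s}f(U)\,dy\ge4\pi\gamma'h(z).$$
Let $m(r)$ be the mean of $U$ on $\partial B_r(y_1)$. For $r\le1$, the divergence theorem gives
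$$-2\pi r\,m'(r)\ge4\pi\gamma'h(z)\mathbf 1_{\{r\ge\varrho\lambda\}}-\sqrt\pi\,rA.$$
Hence, for $\frac12\le r\le1$,
$$m(r)\le\zeta(z)-\gamma'h(z)\big(\ell-2\log(2\varrho)\big)+A.$$
By the definition of $A$, some such $r$ has $m(r)\ge\zeta(s)-A$. With (4.4), we obtain
$$\gamma'\big(\ell-2\log(2\varrho)\big)\le(1+2/n)\gamma\ell.$$
This is false for large $n$. ∎

For $0\le U\in C_c^2(\mathbb R^N)$ define
$$R=\mathcal LU+e^{-s}f(U),\quad\sigma=\|R\|,\quad P=e^{-s}\int\Phi(U)\,d\mu,\quad\mathcal E=\tfrac12\|\nabla U\|^2-P.\tag{4.5}$$
Along the flow $\partial_sU=R$ one has $\mathcal E'=P-\sigma^2$. The next proposition shows that large energy must therefore decrease.

**Proposition 4.2.** *There are $K,C>0$ with the following property for all large $s$. If $\overline U\le\zeta(s+1)$ and $\mathcal E\ge Kh(s)^2$, then*
$$e^{-s}\le P\le\tfrac34\sigma^2,\qquad\mathcal E\le C\big(\sigma^2+(N-1)\zeta(s)\sigma\big).\tag{4.6}$$

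*Proof.* Write $h=h(s)$, $\zeta=\zeta(s)$, $Q=e^{-s}\Phi(\overline U)$ and $D=(\zeta-\overline U)_+$. We use Lemma 2.2 with $\Pi=e^{-s}\Phi$. Let $\beta=\Phi/f$. By (2.1) and (2.2), $\beta'\to0$ at infinity and $\beta(\zeta)\sim h$.

*Step 1: bounds for $P$ and $X$.* For every $\epsilon>0$,
$$\Phi(u)\le\epsilon(u-v)_+f(u)+C_\epsilon\Phi(v)\qquad(u,v\ge0).\tag{4.7}$$
Since $\Phi\ge1$ is increasing, it suffices to check this for $u>v$, with $v$ so large that $|\beta'|\le\epsilon/2$ on $[v,\infty)$. If $\beta(u)\le\epsilon(u-v)$, it is clear. Otherwise $\beta\ge\frac\epsilon2(u-v)$ on $[v,u]$, and so $\log(\Phi(u)/\Phi(v))=\int_v^u1/\beta\le2/\epsilon$.

By (4.7) with $v=\overline U$ and Lemma 2.2(c),
$$P_\omega:=e^{-s}\int\omega\,\Phi(U)\,d\mu\le C\epsilon(X^2+\sigma^2)+C_\epsilon Q.\tag{4.8}$$
Lemma 2.2(b) gives
$$\tfrac14X^2+NP\le\sigma X+\tfrac12P_\omega\le\tfrac15X^2+\tfrac54\sigma^2+\tfrac12P_\omega.$$
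Taking $\epsilon$ small, we get $\frac1{40}X^2+NP\le\frac43\sigma^2+CQ$. Hence
$$X^2\le C(\sigma^2+Q),\qquad P\le\tfrac23\sigma^2+C_1Q.\tag{4.9}$$
For $N=1$, the second inequality follows from the first, from $2P\le P_\omega$, and from (4.8) with a smaller $\epsilon$.

*Step 2: bounds for $Q$.* We have
$$Q\le Ch^2,\qquad\sqrt Q\,D\le Ch^2.\tag{4.10}$$
The first follows from $\overline U\le\zeta(s+1)$, (2.2) and (2.3). For the second, note that $(\Phi^{1/2}\beta)'=\Phi^{1/2}(\frac12+\beta')$. Thus
$$\Phi(\overline U)^{1/2}D\le\int_0^\zeta\Phi^{1/2}\le C\Phi(\zeta)^{1/2}\beta(\zeta)\le Ce^{s/2}h^2.$$

*Step 3: the full gradient.* We claim that
$$\|\nabla U\|^2\le C\big(h^2+\sigma^2+(N-1)\sigma D\big).\tag{4.11}$$
By (4.9) and (4.10), $X\le C(\sigma+h)$. This suffices when $N=1$, since then $\omega\ge2$.

Let $N=2$. Apply Lemma 4.1 with $\phi=-R-\frac12y\cdot\nabla U$. We have $\|\phi\|_{L^2(B_3)}\le C(\sigma+X)$, and Lemma 2.2(a) gives $\|(\zeta-U)_+\|_{L^1(B_3)}\le C(D+X)$. Therefore
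$$U-\overline U\le C(h+\sigma+D)\quad\text{on }B_1.$$
Also $e^{-s}\int f(U)\,d\mu=\overline R\le\sigma$. Test the definition of $R$ with $U-\overline U$, and use Lemma 2.2(c) outside $B_1$, where $\omega\ge1$. This gives
$$\|\nabla U\|^2=\int(U-\overline U)\big(e^{-s}f(U)-R\big)d\mu\le C(h+\sigma+D)\sigma+C(X^2+\sigma X),$$
which proves (4.11).

*Step 4: conclusion.* If $\sigma^2\le12C_1Q$, then (4.10) and (4.11) give $\mathcal E\le Ch^2$. Choose $K$ larger than this constant. Then $\mathcal E\ge Kh^2$ forces $C_1Q<\sigma^2/12$, and (4.9) gives $P\le\frac34\sigma^2$. We have $P\ge e^{-s}$ because $\Phi\ge1$. Finally, for large $K$ the term $h^2$ in (4.11) can be absorbed, and $D\le\zeta$. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $N\le2$. Let $v$ be a real-valued classical solution of $v_t=\Delta v+e^v$ in $\mathbb R^N\times\mathbb R$, with $v_+$ and $\nabla v$ bounded. Put $W(y,s)=v(e^{-s/2}y,-e^{-s})-s$. Then*
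$$\mathcal E_\infty(s):=\int\big(\tfrac12|\nabla W|^2-e^W\big)d\mu\to+\infty\qquad\text{as }s\to-\infty.$$

*Proof.* Fix $t\in\mathbb R$ and $\tau>0$. By Jensen's inequality, $\psi(t')=(e^{(t+\tau-t')\Delta}v(t'))(0)$ satisfies $\psi'\ge e^\psi$ on $[t,t+\tau)$. Hence $\psi(t)\le-\log\tau$. With $t=-e^{-s}$ and $\tau=\alpha e^{-s}$, this reads
$$\int W(\sqrt\alpha\,y,s)\,d\mu\le-\log\alpha\qquad(\alpha>0).\tag{5.1}$$
In particular $\overline W\le0$.

The function $W$ solves (2.7) with $q=1$, and $E(W)=\mathcal E_\infty+1+\overline W\le\mathcal E_\infty+1$. If the lemma fails, the monotone function $E(W(s))$ has a finite limit at $-\infty$. By (2.8) there are times $s_n$ with $\|\partial_sW(s_n)\|\to0$.

Apply Lemma 2.2 to $W_n=W(s_n)$, for which $R=1+\partial_sW(s_n)$. By (d), $X\to0$. By (a) and (c),
$$\|W_n-\overline{W_n}\|\to0,\qquad\int\omega(W_n-\overline{W_n})_+e^{W_n}d\mu\to0.$$
Testing with $\omega$ gives
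$$\int\omega e^{W_n}d\mu=\int\omega R\,d\mu+2\int y\cdot\nabla W_n\,d\mu\to\int\omega\,d\mu.$$
For every $\epsilon>0$ we have $e^{W_n}\le\epsilon^{-1}(W_n-\overline{W_n})_+e^{W_n}+e^{\overline{W_n}+\epsilon}$. It follows that $\liminf\overline{W_n}\ge0$, and so $\|W_n\|\to0$.

For $\alpha=3/2$, the left side of (5.1) is a constant multiple of $\int W_ne^{|y|^2/12}d\mu$. This tends to $0$, because $e^{|y|^2/12}\in L^2(\mu)$. That contradicts (5.1). ∎

We now prove Theorem B. Fix $k\ge26$. When $N=2$ and $q=1$, we also require
$$C_2\sqrt k\,(13/k)^{1/\gamma}\le\tfrac12,\tag{5.2}$$
where $C_2$ is the constant in Step 4, which depends only on $f$. This is possible since $\gamma<2$.

**Step 1: rescaling.** To prove the estimate at $(x,t)$, we may restrict $u$ to $B_{d(x,t)/2}(x)\times(t/2,(t+T)/2)$, at the cost of a factor $2^k$. So we may assume that $\Omega$ is a ball and that $u$ is continuous on $\overline\Omega\times[0,T]$. Then
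$$\frac{1/F(u)}{(T-t)^{-1}+d^{-k}}$$
tends to zero at the boundary, and attains its maximum $\Lambda$ in the interior.

Suppose that there is a sequence of such solutions with $\Lambda\to\infty$. We omit the index, and all statements below hold far enough along the sequence. Translate the maximum point to $(0,0)$ and write $u(0,0)=\zeta(S)$. Then $S\to\infty$. At that point $d\ge e^{-S/k}$, and the remaining time is at least $\Lambda e^{-S}$. With $r=\frac12e^{-S/k}$, maximality gives $1/F(u)\le2^ke^S$, and hence
$$u\le M:=\zeta(S+k)\quad\text{on }\overline{B_r}\times[-r^2,\tfrac12\Lambda e^{-S}].$$
By (2.6),
$$|\nabla u|+M/r\le C_kh(S)e^{S/2}\quad\text{on }B_{r/2}\times[-\tfrac12r^2,\tfrac12\Lambda e^{-S}].\tag{5.3}$$

The functions
$$v_S(x,t)=\frac{u(e^{-S/2}x,e^{-S}t)-\zeta(S)}{h(S)}$$
solve $\partial_tv_S=\Delta v_S+g_S(v_S)$ on sets exhausting $\mathbb R^N\times\mathbb R$. They vanish at $(0,0)$, and $v_S$, $|\nabla v_S|$ and $g_S(v_S)$ are at most $C_k$. Their spatial averages against a fixed bump function are uniformly Lipschitz in $t$, so the $v_S$ are locally bounded. A subsequence converges locally uniformly, with its gradient, to an entire solution $v$ of $v_t=\Delta v+g(v)$. It satisfies $v(0,0)=0$, and $v_+$ and $\nabla v$ are bounded.

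If $q>1$, then $V=\vartheta^\vartheta(1+\vartheta v)$ is a bounded, nonnegative, nontrivial entire solution of $V_t=\Delta V+V^p$, with $p=q/\vartheta$ subcritical. It is positive by the strong maximum principle and uniqueness. This contradicts [Q]. From now on $q=1$.

**Step 2: similarity variables.** Take a standard cutoff $0\le\chi\le1$, supported in $B_{r/2}$ and equal to $1$ on $B_{r/4}$. For $s\ge s_0:=4S/k$, put
$$U(y,s)=(\chi u)(e^{-s/2}y,-e^{-s}),\qquad 0\le U\le M.$$
With the notation (4.5), $\partial_sU=R+\eta$, where
$$e^s\eta=\chi f(u)-f(\chi u)-2\nabla\chi\cdot\nabla u-u\Delta\chi.$$
The right side is bounded by $e^{2S}$ and vanishes for $|y|\le e^{S/k}/8$. The Gaussian tail estimate gives
$$\|\eta(s)\|\le e^{-s}\qquad(s\ge s_0).\tag{5.4}$$

By (2.5) and (5.4), $\overline U{}'\ge\frac12e^{-s}f(\overline U)$ whenever $\overline U\ge u_1$, and the latter condition persists once it holds. In that case, integration over $[s,\infty)$ gives $F(\overline U(s))\ge\frac12e^{-s}$. So in all cases
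$$\overline U(s)\le\zeta(s+1)\qquad(s\ge s_0).\tag{5.5}$$

We have $\mathcal E'=P-\sigma^2-\int R\eta\,d\mu$. At any time when $\mathcal E\ge Kh^2$, Proposition 4.2 applies, and gives in particular $\|\eta\|\le e^{-s/2}\sigma\le\sigma/8$. Hence
$$\mathcal E\ge Kh^2\quad\Longrightarrow\quad\mathcal E'\le-\tfrac18\sigma^2\quad\text{and}\quad\overline U{}'\le2\sigma.\tag{5.6}$$
Finally, $\frac12\frac d{ds}\|M-U\|^2\le-\|\nabla U\|^2+M\|\eta\|$. Therefore
$$\int_{s_0}^{s_0+1}\mathcal E\,ds\le M^2=e^{o(S)}.\tag{5.7}$$

**Step 3: a long interval of large energy.** Let $W$ and $\mathcal E_\infty$ be associated with $v$ as in Lemma 5.1. The functions $(U(y,S+\xi)-\zeta(S))/h(S)$ converge locally uniformly to $W(y,\xi)+\xi$, together with their gradients. By (5.3), these gradients are bounded by $C_ke^{-\xi/2}$ on all of $\mathbb R^N$. Also $e^{-S-\xi}\Phi(U)/h(S)^2$ is bounded by $C_ke^{-\xi}$ and converges to $e^W$. By dominated convergence, locally uniformly in $\xi$,
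$$\frac{\mathcal E(S+\xi)}{h(S+\xi)^2}\to\mathcal E_\infty(\xi),\qquad\frac{\overline U(S+\xi)-\zeta(S)}{h(S)}\to\overline W(\xi)+\xi.\tag{5.8}$$

By Lemma 5.1, choose $\xi_0<0$ with $\mathcal E_\infty\ge K+1$ on $(-\infty,\xi_0]$. Put $s_2=S+\xi_0$. Let $s_1\ge s_0$ be the smallest number such that $\mathcal E\ge Kh^2$ on $[s_1,s_2]$. By (5.8) and (2.3), there is a constant $b$, fixed along the sequence, such that
$$s_2-s_1\to\infty,\qquad\overline U(s_2)\ge\zeta(S-b).\tag{5.9}$$
Along a subsequence, one of the following holds.

- **(I)** $s_1>s_0$. Then $\mathcal E(s_1)=Kh(s_1)^2$.
- **(II)** $s_1=s_0$. Then $\mathcal E(s_0+1)\le e^{o(S)}$, by (5.6) and (5.7).

**Step 4: contradiction.** First let $N=1$. By (4.6) and (5.6), $\mathcal E'\le-c\,\mathcal E$ on $[s_1,s_2]$. In case (I) this gives $h(s_2)^2\le e^{-c(s_2-s_1)}h(s_1)^2$. In case (II) it gives $h(s_2)^2\le e^{-cS/2+o(S)}$. Both contradict $h'/h\to0$.

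Now let $N=2$. For $s\in[s_1,s_2]$, (5.6) gives $\int_s^{s_2}\sigma^2\le8\mathcal E(s)$. By (5.5), (5.6), (5.9) and the Cauchy–Schwarz inequality,
$$\zeta(S-b)\le\zeta(s+1)+6\sqrt{(S-s)\,\mathcal E(s)}.\tag{5.10}$$

In case (I), take $s=s_1$ and put $\ell=S-s_1\to\infty$. By (4.2) and (2.3),
$$\tfrac12(\ell-b)^{1/\gamma}\le2+6\sqrt{K\ell}.$$
This is impossible since $\gamma<2$.

In case (II), put $Y=\zeta(3s_0)=\zeta(12S/k)$. On $[s_0+1,2s_0]\subset[s_1,s_2]$, (4.6) gives $\mathcal E\le C(\sigma^2+Y\sigma)$. Hence
$$\frac d{ds}\Big(\log\mathcal E-\frac{Y^2}{\mathcal E}\Big)\le-\frac18\Big(\frac{\sigma^2}{\mathcal E}+\frac{Y^2\sigma^2}{\mathcal E^2}\Big)\le-c,$$
with $c>0$ independent of $k$. Integrate this, using $\mathcal E(s_0+1)\le e^{o(S)}$ and $\mathcal E(2s_0)\ge Kh(2s_0)^2=e^{o(S)}$. We obtain
$$Y^2/\mathcal E(2s_0)\ge c(s_0-1)-o(S)\ge\tfrac12cs_0.$$
Now (5.10) at $s=2s_0$ gives $\zeta(S-b)\le C_2\sqrt k\,Y$, with $C_2$ independent of $k$. Since $12S/k\le\frac{13}k(S-b)$, inequalities (4.3) and (5.2) yield
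$$\zeta(S-b)\le C_2\sqrt k\,\zeta(s_*)+\tfrac12\zeta(S-b).$$
This is impossible as $S\to\infty$. Theorem B is proved. ∎

By Theorem B, each of the hypotheses (i) and (ii) implies (iii). This completes the proof of Theorem A.

## 6. Proof of Theorem C

By (2.1), $f'/f\sim f/\Phi$. The hypothesis therefore gives $p>2$ such that
$$uf(u)\ge p\,\Phi(u)\log f(u)\quad\text{for large }u.\tag{6.1}$$
It also gives $\log f\ge cu^2$ for large $u$. Consequently $u^2+\Phi(u)\le C(1+f(u))$ for all $u\ge0$.

**Lemma 6.1.** *Let $\rho>0$ be sufficiently small. Suppose that $v\in C^2(\overline{B_\rho})$ is radially nonincreasing, vanishes on $\partial B_\rho$, and satisfies $\|\Delta v+f(v)\|_{L^2(B_\rho)}\le1$. Then $v\le1$.*

*Proof.* Put $\phi=-\Delta v-f(v)$, and use the variable $\xi=-\log|x|\ge\xi_0:=-\log\rho$. Then
$$v'\ge0,\qquad v''=-e^{-2\xi}(f(v)+\phi),\qquad\int_{\xi_0}^\infty e^{-2\xi}\phi^2d\xi\le1.$$
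Choose $\alpha\in(1/p,1/2)$ and $\delta\in(0,1)$ with $\alpha p(2-\delta)\ge2$. The function
$$J=\tfrac12\xi v'^2-\alpha vv'+\xi e^{-2\xi}\Phi(v)$$
tends to $0$ as $\xi\to\infty$, and
$$J'=(\tfrac12-\alpha)v'^2+e^{-2\xi}\big[\alpha vf(v)-(2\xi-1)\Phi(v)\big]-e^{-2\xi}\phi\,(\xi v'-\alpha v).$$
Where $f(v)\ge e^{(2-\delta)\xi}$, the value $v$ is large and the bracket is nonnegative by (6.1). Elsewhere the middle term is at least $-C\xi e^{-\delta\xi}$.

Suppose that $v(\xi_1)=1$ for some $\xi_1$, and put $m=v'(\xi_1)$. For $\xi\ge\xi_1$ we have $v'\le m+1$ and $v\le\xi(m+1)$. Integrating $J'$ over $[\xi_1,\infty)$ gives
$$\tfrac12\xi_1m^2-\alpha m\le J(\xi_1)\le C\xi_1e^{-\delta\xi_1}(1+m).$$
Hence $m\le2\alpha/\xi_1+Ce^{-\delta\xi_1/2}$. On $[\xi_0,\xi_1]$ the function $f(v)$ is bounded by a fixed constant, so $v'(\xi)\le m+Ce^{-\xi}$. Thus
$$1=\int_{\xi_0}^{\xi_1}v'\le2\alpha+C\xi_1e^{-\delta\xi_1/2}+Ce^{-\xi_0}.$$
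Since $2\alpha<1$, this is false when $\xi_0$ is large. ∎

Fix $\rho$ as in Lemma 6.1, and so small that $4/\rho^2\ge\max_{[0,3]}f$. For $\lambda\ge0$, let $u^\lambda$ be the maximal solution of the Dirichlet problem in $B_\rho$ with initial value $\lambda(\rho^2-|x|^2)$. It is radially nonincreasing. Let $\mathcal G$ be the set of $\lambda$ for which $u^\lambda$ is global.

**Step 1: the threshold solution blows up.** The function $3-|x|^2/\rho^2$ is a supersolution. So any solution that is below $2$ at some time is global. In particular $0\in\mathcal G$.

Let $\varphi$ be the first Dirichlet eigenfunction, with integral $1$ and eigenvalue $\nu_1$. The function $m(t)=\int u^\lambda\varphi$ satisfies
$$m'=-\nu_1m+\int f(u^\lambda)\varphi\ge cm^2-C_\rho.$$
Hence $\mathcal G$ is bounded, and $m$ is bounded when $\lambda\in\mathcal G$.

Let $\lambda\in\mathcal G$, and suppose that $\|u^\lambda_t\|_{L^2}>1$ for all $t\ge1$. Then $\int(\frac12|\nabla u^\lambda|^2-\Phi(u^\lambda))\to-\infty$, so $\int\Phi(u^\lambda)\to\infty$. By radial monotonicity, $\int\Phi(u^\lambda)\varphi\to\infty$. Since $\Phi\le C(1+f)$, we get $m'\to\infty$, a contradiction.

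So Lemma 6.1 gives $u^\lambda\le1$ at some time. By continuous dependence, $\mathcal G$ is open in $[0,\infty)$. Let $\lambda^*>0$ be the least point of its complement. Then $u=u^{\lambda^*}$ blows up at the origin at a finite time $T$, and for each $t<T$ it is a uniform limit of global solutions.

**Step 2: a bound inherited from global solutions.** Let $e^{\tau\Delta_D}$ be the Dirichlet heat semigroup, and let $\lambda\in\mathcal G$. By (2.5), the function $\psi(t')=(e^{(t+\tau-t')\Delta_D}u^\lambda(t'))(0)$ satisfies $\psi'\ge\frac12f(\psi)$ on $[t,t+\tau)$ whenever $\psi\ge u_1$. So either $\psi(t)<u_1$ or $F(\psi(t))\ge\tau/2$. Letting $\lambda\uparrow\lambda^*$, we obtain for all large $s$
$$\big(e^{\tau\Delta_D}u(T-e^{-s})\big)(0)\le\zeta(s-1),\qquad\tau=2e^{1-s}.\tag{6.2}$$

**Step 3: failure of (1.3).** Suppose that (1.3) holds at $0$. Put $U(y,s)=u(e^{-s/2}y,T-e^{-s})$ and $w=(U-\zeta(s))/h(s)$. By (2.3), $w\to0$ locally uniformly.

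Choose $s_1$ so large that, for $s\ge s_1$, we have $|\theta|\le\frac12$, $\zeta\le\rho^2e^sh$, and $w\ge-1$ on $|y|\le4$. For $A\ge1$, the function $\underline U=\zeta(s)-Ah(s)|y|^2$ satisfies
$$(\partial_s-\mathcal L)\underline U=h\big(1+4A-A(1+\theta)|y|^2\big)<0\qquad(|y|\ge4),$$
whereas $(\partial_s-\mathcal L)U\ge0$. For large $A$ we have $\underline U\le U$ on the parabolic boundary of $\{4\le|y|\le\rho e^{s/2},\ s\ge s_1\}$. By comparison, $w\ge-1-A|y|^2$ wherever $w$ is defined and $s\ge s_1$.

Comparison with $1-(|x|^2+4t)/\rho^2$ gives $(e^{\tau\Delta_D}1)(0)\ge1-4\tau/\rho^2$. The Dirichlet kernel is dominated by the Gaussian kernel. So, extending $w_-$ by zero, the left side of (6.2) is at least
$$\zeta(s)\big(1-4\tau/\rho^2\big)-h(s)\int w_-(\sqrt{2e}\,y,s)\,d\mu=\zeta(s)-o(h(s)).$$
Here we used dominated convergence and $\zeta\le e^{s/4}h$. But $\zeta(s-1)=\zeta(s)-(1+o(1))h(s)$, which contradicts (6.2).

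Thus (1.3) fails at the origin. By Theorem A(iii), the blow-up is of type II. ∎

## References

[C1] L. D. Chabi, *Asymptotic blow-up behavior for the semilinear heat equation with non scale invariant nonlinearity*, arXiv:2409.12660.

[C2] L. D. Chabi, *Refined blow-up behavior for reaction-diffusion equations with non scale invariant exponential nonlinearities*, arXiv:2502.06426.

[C3] L. D. Chabi, *Refined blow-up behavior for semilinear heat equations with arbitrarily fast growing nonlinearities*, arXiv:2610.20013.

[CL] W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991).

[FII] Y. Fujishima, R. Ichiya, N. Ioku, *Nondegeneracy and asymptotic behavior of type I blow-up for semilinear heat equations with general nonlinearities*, arXiv:2610.19332.

[FK] Y. Fujishima, T. Kan, *Uniform boundedness and blow-up rate of solutions in non-scale-invariant superlinear heat equations*, arXiv:2412.20402.

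[FM] A. Friedman, B. McLeod, *Blow-up of positive solutions of semilinear heat equations*, Indiana Univ. Math. J. 34 (1985).

[FP] M. Fila, A. Pulkkinen, *Nonconstant selfsimilar blow-up profile for the exponential reaction-diffusion equation*, Tohoku Math. J. 60 (2008).

[GK1] Y. Giga, R. V. Kohn, *Asymptotically self-similar blow-up of semilinear heat equations*, Comm. Pure Appl. Math. 38 (1985).

[GK2] Y. Giga, R. V. Kohn, *Characterizing blowup using similarity variables*, Indiana Univ. Math. J. 36 (1987).

[GK3] Y. Giga, R. V. Kohn, *Nondegeneracy of blowup for semilinear heat equations*, Comm. Pure Appl. Math. 42 (1989).

[HV] M. A. Herrero, J. J. L. Velázquez, *Blow-up behaviour of one-dimensional semilinear parabolic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993).

[I] R. Ichiya, *Asymptotic blow-up behavior for the semilinear heat equation with super-exponential nonlinearities*, arXiv:2510.15402.

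[L] W. Liu, *The blow-up rate of solutions of semilinear heat equations*, J. Differential Equations 77 (1989).

[NST] W.-M. Ni, P. E. Sacks, J. Tavantzis, *On the asymptotic behavior of solutions of certain quasilinear parabolic equations*, J. Differential Equations 54 (1984).

[PQS] P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems. II*, Indiana Univ. Math. J. 56 (2007).

[Q] P. Quittner, *Optimal Liouville theorems for superlinear parabolic problems*, Duke Math. J. 170 (2021); arXiv:2003.13223.

[Sh] I. Shafrir, *A sup+inf inequality for the equation $-\Delta u=Ve^u$*, C. R. Acad. Sci. Paris Sér. I 315 (1992).

[So] Ph. Souplet, *Universal estimates and Liouville theorems for superlinear problems without scale invariance*, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2202.02955.

[W] F. B. Weissler, *Existence and non-existence of global solutions for a semilinear heat equation*, Israel J. Math. 38 (1981).
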